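# The Itô formula for Hermite processes: tempered distributions and the sharp Sobolev threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a Hermite process of any order $q$, with Hurst index $H\in(\frac12,1)$. We prove a finite Wick–Skorohod Itô formula for $F(Z_t)$, valid for every tempered distribution $F$. We also determine how smooth $F$ must be for the formula to hold in $L^2$: apart from a growth condition at infinity, it is necessary and sufficient that $F$ have $q+1-\frac1{2H}$ derivatives in $L^2_{\rm loc}$. In particular, a Tanaka formula holds for every $q$, but its stochastic integral is square integrable only when $q=1$.

## 1. Introduction

### Previous results

For fractional Brownian motion ($q=1$), Bender [4] proved an Itô formula for tempered distributions, and Coutin, Nualart and Tudor [7] proved a Tanaka formula in $L^2$.

For the Rosenblatt process ($q=2$), the known results are as follows.

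- Tudor [14] obtained a Skorohod–Itô formula under conditions that he verified for $x^2$ and $x^3$.
- Arras [1] proved a formula in the Hida space $(S)^*$ for entire functions of small exponential type and polynomial growth on the real line. Its correction term is an infinite series.
- Arras [2] then proved a finite formula in $L^2$ for $C^\infty$ functions with derivatives of polynomial growth.
- Čoupek, Duncan and Pasik-Duncan [6] lowered the smoothness to $C^3$. This is the weakest smoothness assumption I know of.

Following a suggestion in [2], the introduction of [6] conjectures an analogous formula for each order $q$. It should involve integrals against related Hermite processes of order at most $q$, and derivatives of order at most $q+1$.

### Notation

Fix $q\ge1$ and $H\in(\frac12,1)$, and put
$$\alpha=\frac{2-2H}{q},\qquad \beta=\frac{1-\alpha}{2},\qquad \sigma=q-\frac1{2H}.$$
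Then $q\alpha<1$ and $q-1<\sigma<q$. Let $B$ be white noise on $\mathbb R$, with multiple integrals $I_j$. Put $e_u(x)=c(u-x)_+^{\beta-1}$, where $c>0$ is chosen so that
$$\int_{\mathbb R} e_u(x)e_v(x)\,dx=|u-v|^{-\alpha}.$$
For $0\le j\le q$ define
$$X_j(\varphi)=I_j\Big(\int\varphi(u)e_u^{\otimes j}\,du\Big),\qquad Z_t^{(j)}=X_j(1_{[0,t]}),\qquad Z=Z^{(q)}.$$
Here $X_0(\varphi)=\int\varphi$, and $1_{[0,t]}=-1_{[t,0]}$ for $t<0$. Thus $Z^{(0)}_t=t$. For $j\geq1$, $Z^{(j)}$ is a constant multiple of the standard Hermite process of order $j$ and index $1-j\alpha/2$. We use continuous versions.

For $1\le j\le q$ let
$$Y_s^{(j)}=\frac{q!}{(q-j)!}\,X_{q-j}\big(1_{[0,s]}\,|s-\cdot|^{-j\alpha}\big),\qquad Y_s=Y_s^{(1)}.$$
For $1\le k\le r\le q$, let $\Pi_s^{r,k}$ be the partial Bell polynomial of index $(r,k)$, as in Faà di Bruno's formula, evaluated at $Y_s^{(1)},\dots,Y_s^{(r-k+1)}$. Put $\Pi^{0,0}_s=1$. For $0<a<b$ set
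$$T_{r,k}(f)=\int_a^b f^{(k)}(Z_s)\,\Pi_s^{r,k}\,\delta Z_s^{(q-r)},\qquad J(f)=T_{0,0}(f)=\int_a^bf(Z_s)\,\delta Z_s .$$
These are Wick–Skorohod integrals, with $\delta Z_s^{(0)}=ds$. Section 2 defines them for every $f\in\mathcal S'(\mathbb R)$ as elements of the space $\mathbb D'=\bigcup_n\mathbb D^{-n,2}\subset(S)^*$.

Write $W^\nu=W^{\nu,2}(\mathbb R)$ for the Sobolev spaces, and $W^\nu_{\rm pol}=\bigcup_{l\in\mathbb N}(1+x^2)^lW^\nu$.

### Results

**Theorem.** Let $q\ge1$, $H\in(\frac12,1)$ and $0<a<b$.

**(A)** For every $F\in\mathcal S'(\mathbb R)$, the following identity holds in $\mathbb D'$:
$$F(Z_b)-F(Z_a)=\int_a^bF'(Z_s)\,\delta Z_s+\sum_{r=1}^q\binom qr\sum_{k=1}^r\int_a^bF^{(k+1)}(Z_s)\,\Pi_s^{r,k}\,\delta Z_s^{(q-r)}.\tag{1}$$

**(B)** If $f\in W^\sigma_{\rm pol}$, then every $T_{r,k}(f)$ belongs to $L^2(\Omega)$ and converges in $L^2(\Omega)$ as $a\downarrow0$. If $F'\in W^\sigma_{\rm pol}$, then (1) holds with every term in $L^2(\Omega)$, including when $a=0$.

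**(C)** If $f\in\mathcal S'(\mathbb R)$ and $J(f)\in L^2(\Omega)$ for a single interval $[a,b]\subset(0,\infty)$, then $f\in W^\sigma_{\rm loc}$.

For a compactly supported distribution $f$ we therefore have
$$\int_a^b f(Z_s)\,\delta Z_s\in L^2(\Omega)\quad\Longleftrightarrow\quad f\in W^{q-\frac1{2H}}.$$

For the Rosenblatt process, (1) reads
$$F(Z_b)-F(Z_a)=\int_a^b F'(Z_s)\,\delta Z_s+2\int_a^bF''(Z_s)Y_s\,\delta Z^{(1)}_s+\int_a^b\Big(\frac{2s^{2H-1}}{2H-1}F''(Z_s)+Y_s^2F'''(Z_s)\Big)ds .$$
Up to normalization, the first integral is the Rosenblatt noise integral of [1]. The others replace the infinite series of that paper.

**Corollary.**

1. Formula (1) holds in $L^2(\Omega)$ whenever $F\in C^{q+1}$ and $F^{(q+1)}$ has polynomial growth. There is an $F\in C_c^q$ for which $J(F')\notin L^2(\Omega)$.
2. For $\gamma\ge0$ and $x\in\mathbb R$, the process $(Z_s-x)^\gamma1_{\{Z_s>x\}}$ is Skorohod integrable against $Z$ on $[a,b]$ if and only if $\gamma>q-\frac12-\frac1{2H}$.
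3. Taking $F=|\cdot-x|$ in (1) gives a Tanaka formula for every $q$. Its term $\int_a^b\operatorname{sgn}(Z_s-x)\,\delta Z_s$ is in $L^2(\Omega)$ if and only if $q=1$.

**What is new.** For $q=2$, part (A) removes all smoothness assumptions from the formulas for $F(Z_t)$ in [1, 2, 6]. Parts (B) and (C) replace $C^3$ by the optimal Sobolev exponent $3-\frac1{2H}$. For $q\ge3$, the theorem proves the formula conjectured in [6] for functions of the Hermite process, again with the optimal exponent. To my knowledge, (C) is new for every $q$. Part (A) for $q=1$ is Bender's result. The paper [6] also treats functions of more general stochastic integrals, which are not considered here.

**Method.** We show that $J^*J$ is an elliptic operator of order $2\sigma$. Its principal symbol has the form $\kappa\, w(x)|\theta|^{2\sigma}$. The main difficulty is to prove $\kappa>0$ and $w>0$ without an explicit formula for the law of $Z$.

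## 2. Preliminaries

We use the standard Malliavin calculus of [13], and complexify all spaces. For $n\in\mathbb Z$, the norm of $\mathbb D^{n,2}$ is given by $\|V\|_{n,2}^2=\sum_j(1+j)^n\|V_j\|_2^2$, where the $V_j$ are the chaos components of $V$. Put $\mathbb D^\infty=\bigcap_{n,p}\mathbb D^{n,p}$. In a fixed chaos, boundedness or convergence in $L^2$ implies the same in $\mathbb D^\infty$.

Let $\mathcal O$ denote the smooth functions all of whose derivatives have polynomial growth. We write
$$\langle\theta\rangle=(1+\theta^2)^{1/2},\qquad f(x)=\int\hat f(\theta)e^{i\theta x}d\theta,\qquad \rho_\theta(x)=\rho(x)e^{i\theta x}.$$
Constants may depend on $q,H,a,b$ and on fixed auxiliary functions.

### 2.1 Kernels and shifts

Fix $\alpha'\in(\alpha,1/q)$ and define $p_m$ by $1/p_m=1-m\alpha'/2$. Let $\varphi$ be supported in a fixed bounded interval. For $1\le m\le q$ and $0\le\epsilon<\alpha'-\alpha$, Young's inequality gives
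$$\iint|\varphi(u)\varphi(v)|\,|u-v|^{-m\alpha-\epsilon}\,du\,dv\le C\|\varphi\|_{p_m}^2.\tag{2}$$
Hence $\|X_m(\varphi)\|_2\le C\|\varphi\|_{p_m}$. This last bound also holds for $m=0$.

For $s,t\in[a,b]$ and integers $j,l\geq 0$ with $j+l\le q$, put
$$Y^{(j,l)}_{s,t}=\frac{q!}{(q-j-l)!}\,X_{q-j-l}\big(1_{[0,s]}\,|s-\cdot|^{-j\alpha}|t-\cdot|^{-l\alpha}\big).$$
Put $Y^{(j,l)}_{s,t}=0$ if $j+l>q$. Thus $Y^{(0,0)}_{s,t}=Z_s$ and $Y^{(j,0)}_{s,t}=Y_s^{(j)}$.

With $n=j+l$, the weight is at most $|s-\cdot|^{-n\alpha}+|t-\cdot|^{-n\alpha}$, and $n\alpha p_{q-n}<1$. So these variables are bounded and continuous in $(s,t)$, with values in $\mathbb D^\infty$.

For each real $\psi\in C_c^\infty(\mathbb R)$ there is a bounded $h_\psi\in L^2(\mathbb R)$, vanishing to the left of $\operatorname{supp}\psi$, such that $\int e_uh_\psi=\psi(u)$ for all $u$. Indeed, by Abel inversion one may take a constant multiple of $\int_{-\infty}^x(x-y)^{-\beta}\psi'(y)\,dy$, which is $O(x^{-1-\beta})$ at $+\infty$. The Cameron–Martin shift by $h_\psi$ acts by
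$$X_m(\varphi)(B+h_\psi)=\sum_{j=0}^m\binom mjX_{m-j}(\varphi\psi^j).\tag{3}$$

### 2.2 Nondegeneracy

The next lemma is due to Loosveldt, Nachit, Nourdin and Tudor [11] for $q=2$, and to Moldavskaya [12] in general. We include a short proof.

**Lemma 1.** The variable $\|DZ_1\|_{L^2(0,1)}$ has negative moments of all orders.

*Proof.* For $q=1$ it is a positive constant. Let $q\ge2$, fix $n$, and choose nonzero $\psi_j\ge0$ in $C_c^\infty(\frac{j-1}n,\frac jn)$ for $1\le j\le n$. The variables
$$V_j=\langle DZ_1,h_{\psi_j}\rangle=qX_{q-1}(\psi_j)$$
satisfy $|V_j|\le C_n\|DZ_1\|_{L^2(0,1)}$, since $DZ_1$ vanishes on $(1,\infty)$ and $h_{\psi_j}$ vanishes on $(-\infty,0)$.

The variable $V_j$ depends only on the noise before time $j/n$. Given the noise before $(j-1)/n$, it is a sum of chaoses of order at most $q-1$ whose top kernel is deterministic and nonzero. Its conditional $L^2$ norm is therefore bounded below.

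The Carbery–Wright inequality [5] states that $\mathbb P(|V|\le\epsilon\|V\|_2)\le C_d\epsilon^{1/d}$ for nonzero Gaussian polynomials of degree at most $d$. It is dimension free, so it extends to their $L^2$ limits. Successive conditioning gives
$$\mathbb P(\|DZ_1\|_{L^2(0,1)}\le\epsilon)\le C_n\epsilon^{n/(q-1)}.$$
Since $n$ is arbitrary, the lemma follows. ∎

**Lemma 2.** For $s,t\in[a,b]$, $G\in\mathbb D^\infty$ and $N\in\mathbb N$,
$$\big|\mathbb E[Ge^{i\theta Z_s-i\eta Z_t}]\big|\le C_N\|G\|_{N,3/2}\,\big(1+|\theta-\eta|+|\eta||t-s|^H\big)^{-N}.\tag{4}$$

*Proof.* For $s<t$ let $V=(Z_s,(Z_t-Z_s)/(t-s)^H)$. These vectors are bounded in $\mathbb D^\infty$. Since $DV_1$ vanishes on $(s,\infty)$, the Malliavin matrix satisfies, as in [10],
$$\det\Gamma_V\ge\|DV_1\|^2_{L^2(0,s)}\|DV_2\|^2_{L^2(s,t)}.$$
By translation and dilation of the noise, both $s^{-H}\|DV_1\|_{L^2(0,s)}$ and $\|DV_2\|_{L^2(s,t)}$ have the law of $\|DZ_1\|_{L^2(0,1)}$. Hence all negative moments of $\det\Gamma_V$ are bounded uniformly in $s,t$.

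Malliavin integration by parts [13, Proposition 2.1.4] gives
$$|\mathbb E[Ge^{i\lambda\cdot V}]|\le C_N\|G\|_{N,3/2}(1+|\lambda|)^{-N}.$$
Take $\lambda=(\theta-\eta,-\eta(t-s)^H)$. For $s>t$, exchange the two times and use $|\eta|\le|\theta|+|\theta-\eta|$. For $s=t$, use $V=Z_s$. ∎

### 2.3 The terms of the formula

The chaos expansion shows that the divergence $\delta^m$ is bounded from $L^2(\mathbb R^m;\mathbb D^{n,2})$ to $\mathbb D^{n-m,2}$ for every $n\in\mathbb Z$. For bounded measurable $u:[a,b]\to\mathbb D^{n,2}$ and $0\le m\le q$, define
$$\int_a^bu_s\,\delta Z_s^{(m)}=\delta^m(U),\qquad U=\int_a^bu_s\,e_s^{\otimes m}\,ds .$$
Since $\|U\|^2=\iint|t-s|^{-m\alpha}\langle u_s,u_t\rangle_{n,2}\,ds\,dt$, we have
$$\Big\|\int_a^bu_s\,\delta Z_s^{(m)}\Big\|_{n-m,2}\le C\sup_s\|u_s\|_{n,2}.\tag{5}$$

The $S$-transform of this integral at $\xi$ is $\int_a^b S(u_s)(\xi)\,(\int e_s\xi)^m\,ds$. It is therefore the Wick integral $\int_a^b u_s\diamond\dot Z_s^{(m)}ds$, as in [1]. If $u$ is $L^2(\Omega)$-valued, the integral lies in $L^2(\Omega)$ exactly when $U\in\operatorname{Dom}\delta^m$. This is Skorohod integrability in the sense of [6].

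For $G\in\mathbb D^\infty$, apply (4) with $\eta=0$ to the variables $GZ_s^l$. This shows that the measure $\mathbb E[G;Z_s\in dx]$ has a Schwartz density $p_{s,G}$. Following Watanabe [15], for $f\in\mathcal S'$ we define $f(Z_s)G$ by
$$\langle f(Z_s)G,V\rangle=\langle f,p_{s,GV}\rangle,\qquad V\in\mathbb D^\infty .$$
For $f\in W^0_{\rm pol}$ this is the ordinary product, and it lies in $L^2(\Omega)$.

Since $\|GV\|_{N,3/2}\le C\|G\|_{N,6}\|V\|_{N,2}$, estimate (4) gives, for $\rho\in\mathcal O$,
$$\|\rho_\theta^{(k)}(Z_s)G\|_{-N,2}\le C\langle\theta\rangle^{k-N}.$$
This is uniform for $s\in[a,b]$ and for $G$ in a bounded subset of $\mathbb D^\infty$. Consequently, for $f_0\in W^{-M}$,
$$(\rho f_0)^{(k)}(Z_s)G=\int\hat f_0(\theta)\,\rho_\theta^{(k)}(Z_s)G\,d\theta\tag{6}$$
as a Bochner integral in $\mathbb D^{-N,2}$, provided $N\ge M+k+1$.

Every tempered distribution has the form $\rho f_0$ with $\rho=(1+x^2)^l$ and $f_0\in W^{-M}$. By (6) and dominated convergence, the integrand of $T_{r,k}(f)$ is continuous in $s$ with values in some $\mathbb D^{-N,2}$. So $T_{r,k}(f)$ is defined for all $f\in\mathcal S'$. By (5), for any $\rho\in\mathcal O$ and $f_0\in W^{-M}$,
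$$T_{r,k}(\rho f_0)=\int\hat f_0(\theta)\,T_{r,k}(\rho_\theta)\,d\theta\quad\text{in }\mathbb D^{-N-q,2}.\tag{7}$$

## 3. Proof of (A)

Call $u_s=\Psi(Z_s,Y_s^{(1)},\dots,Y_s^{(q)})$, with $\Psi\in\mathcal O(\mathbb R^{q+1})$, a *smooth integrand*. Define $\nabla_t^lu_s$ by the chain and product rules, starting from
$$\nabla_tY^{(j,n)}_{s,t}=Y^{(j,n+1)}_{s,t}.$$
The resulting variables are bounded in $\mathbb D^\infty$.

The covariance identity below is the order-$m$ analogue, for smooth integrands, of the variance formula in [1].

**Proposition 3.** Formula (1) holds for $F\in\mathcal O$. For smooth integrands $u,v$ and $0\le m\le q$,
$$\mathbb E\Big[\int_a^b u\,\delta Z^{(m)}\ \overline{\int_a^b v\,\delta Z^{(m)}}\Big]=\sum_{l=0}^m\binom ml^2(m-l)!\iint_{[a,b]^2}\frac{\mathbb E[\nabla_t^lu_s\,\overline{\nabla_s^lv_t}]}{|t-s|^{(m-l)\alpha}}\,ds\,dt.\tag{8}$$

*Proof.* Let $\varrho_\epsilon$ be a standard even, nonnegative, compactly supported mollifier. Put $e_u^\epsilon=e_u*\varrho_\epsilon\in L^2(\mathbb R)$. The kernels $\int e^\epsilon_ue_v$ and $\int e_u^\epsilon e_v^\epsilon$ are mollifications of $|u-v|^{-\alpha}$. They converge to it off the diagonal and are bounded by $C|u-v|^{-\alpha}$.

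Suppose that Hilbert-valued functions $g^\epsilon$ on $[0,b]$ converge a.e. to $g$, and that $\|g^\epsilon_u\|\le\varphi(u)$ with $\varphi\in L^{p_m}$. Expanding the squared norm of the difference, and using (2) and dominated convergence, gives
$$\int g_u^\epsilon\,(e_u^\epsilon)^{\otimes m}du\longrightarrow\int g_u\,e_u^{\otimes m}du\quad\text{in }L^2(\mathbb R^m).\tag{9}$$
The norms of these integrals are at most $C\|\varphi\|_{p_m}$.

Put $Z_t^\epsilon=\int_0^tI_q((e_u^\epsilon)^{\otimes q})\,du$, and let $D_t^\epsilon$ be the derivative in the direction $e_t^\epsilon$. By (9),
$$(D_t^\epsilon)^l(D_s^\epsilon)^jZ_s^\epsilon\longrightarrow Y^{(j,l)}_{s,t}$$
in $\mathbb D^\infty$, with bounds uniform in $s,t,\epsilon$.

Given a smooth integrand, set $u_s^\epsilon=\Psi(Z_s^\epsilon,D_s^\epsilon Z_s^\epsilon,\dots,(D_s^\epsilon)^qZ_s^\epsilon)$. Then $(D_t^\epsilon)^lu_s^\epsilon\to\nabla_t^lu_s$ boundedly in $\mathbb D^\infty$. Applying (9) with values in $\mathbb D^{m,2}$ gives
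$$\delta^m\Big(\int_a^b u_s^\epsilon(e_s^\epsilon)^{\otimes m}ds\Big)\longrightarrow\int_a^bu_s\,\delta Z_s^{(m)}\quad\text{in }L^2(\Omega).\tag{10}$$

For real $g,h\in L^2(\mathbb R)$, we have $(D_h^*)^mG=\delta^m(Gh^{\otimes m})$ and $[D_g,D_h^*]=\langle g,h\rangle$. The usual normal-ordering identities on $\mathbb D^\infty$ are
$$G\,I_q(h^{\otimes q})=\sum_{r=0}^q\binom qr(D_h^*)^{q-r}D_h^rG,$$
$$D_g^m(D_h^*)^m=\sum_{l=0}^m\binom ml^2(m-l)!\,\langle g,h\rangle^{m-l}(D_h^*)^lD_g^l .$$
The second identity, with $h=e^\epsilon_s$ and $g=e_t^\epsilon$, gives the mollified version of (8). Then (8) follows from (10) and dominated convergence.

Since $Z^\epsilon$ is $C^1$ in time,
$$F(Z_b^\epsilon)-F(Z_a^\epsilon)=\int_a^bF'(Z_s^\epsilon)\,I_q((e_s^\epsilon)^{\otimes q})\,ds .$$
Apply the first identity, expand $(D_s^\epsilon)^rF'(Z_s^\epsilon)$ by Faà di Bruno's formula, and use (10). This gives (1). ∎

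Now let $F\in\mathcal S'$, and write $F=\rho F_0$ as in Section 2.3. Apply (1) to $\rho_\theta\in\mathcal O$, multiply by $\hat F_0(\theta)$, and integrate in $\theta$. By (5) and (6), the result is (1) for $F$. This proves (A).

## 4. Proof of (B)

Say that a kernel $K(\theta,\eta)$ has *order* $\mu$ if, for every $N$,
$$|K(\theta,\eta)|\le C_N\langle\eta\rangle^\mu\langle\theta-\eta\rangle^{-N}.$$
Multiplication by $\theta$ or $\eta$ raises the order by at most one. Multiplication by $\theta-\eta$ preserves it.

The inequality $\langle\eta\rangle^\nu\le C\langle\theta\rangle^\nu\langle\theta-\eta\rangle^{|\nu|}$ and Young's inequality give, for every real $\nu$,
$$\iint|\hat f(\theta)\hat g(\eta)K(\theta,\eta)|\,d\theta\,d\eta\le C\|f\|_{W^\nu}\|g\|_{W^{\mu-\nu}}.\tag{11}$$
Also, for $\gamma>-1$ and large $N$,
$$\int_{-b}^b|\tau|^\gamma(1+|\eta||\tau|^H)^{-N}d\tau\le C\langle\eta\rangle^{-(1+\gamma)/H}.\tag{12}$$

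Fix $\rho,\chi\in\mathcal O$ and let $m=q-r$. The variable $\nabla_t^l[\rho_\theta^{(k)}(Z_s)\Pi_s^{r,k}]$ is $e^{i\theta Z_s}$ times a polynomial in $\theta$ of degree at most $k+l$. By (8), the kernel $\mathbb E[T_{r,k}(\rho_\theta)\overline{T_{r,k}(\chi_\eta)}]$ is therefore a finite sum of terms
$$\theta^n\eta^{n'}\iint_{[a,b]^2}|t-s|^{-d\alpha}\,\mathbb E[G_{s,t}\,e^{i\theta Z_s-i\eta Z_t}]\,ds\,dt.\tag{13}$$
Here $d=m-l\ge0$ and $n,n'\le k+l\le q-d$. The family $G_{s,t}$ is bounded in $\mathbb D^\infty$ and does not depend on $\theta,\eta$.

By (4) and (12), the term (13) has order
$$n+n'-\frac{1-d\alpha}{H}\ \le\ 2\sigma-d\Big(2-\frac\alpha H\Big).\tag{14}$$
This is at most $2\sigma$, because $\alpha<1<2H$. Hence (7) and (11) give
$$\|T_{r,k}(\rho f_0)\|_2\le C_\rho\|f_0\|_{W^\sigma}\tag{15}$$
for Schwartz $f_0$. By density and (7), this extends to all $f_0\in W^\sigma$. The constant is uniform over intervals $[a,b]\subset[\frac12,1]$.

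It remains to let $a\downarrow0$. Write $f=\rho f_0$ with $\rho=(1+x^2)^l$ and $f_0\in W^\sigma$. Let $0<\lambda\le1$ and $\mu=\lambda^H$.

The unitary dilation $h\mapsto\lambda^{-1/2}h(\cdot/\lambda)$ sends $e_u$ to $\lambda^{\alpha/2}e_{\lambda u}$. The induced transformation of the noise sends $Z_s$ to $\mu^{-1}Z_{\lambda s}$, and $\Pi_s^{r,k}$ to $\mu^{-k}\lambda^{r\alpha/2}\Pi^{r,k}_{\lambda s}$. Since $q\alpha/2=1-H$, we obtain, for $[a,b]\subset[\frac12,1]$,
$$\|T_{r,k}^{[\lambda a,\lambda b]}(f)\|_2=\|T_{r,k}^{[a,b]}(\mu f(\mu\,\cdot))\|_2\le C\mu\|f_0(\mu\,\cdot)\|_{W^\sigma}\le C\mu^{1/2}\|f_0\|_{W^\sigma}.$$
Superscripts indicate the interval of integration. We used (15), and the fact that $\rho(\mu\,\cdot)/\rho$ and each of its derivatives are bounded uniformly in $\mu\le1$. Summing over dyadic $\lambda$ proves convergence as $a\downarrow0$.

If $F'\in W^\sigma_{\rm pol}$, then $F$ is continuous with polynomial growth. Thus $F(Z_a)\to F(0)$ in $L^2(\Omega)$, and (B) follows. ∎

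When $r<q$ we have $k\le q-1<\sigma$. The corresponding terms in (B) are thus ordinary Skorohod integrals of square integrable processes. Only $T_{q,q}(f)=\int_a^bf^{(q)}(Z_s)Y_s^q\,ds$ can involve a derivative that is not a function.

## 5. The principal symbol

Define
$$\phi(\tau)=\mathbb Ee^{iZ_\tau},\qquad \kappa=\int_{\mathbb R}\phi(\tau)\,d\tau,\qquad w(x)=\int_a^bp_{s,Y_s^{2q}}(x)\,ds .$$
By Lemma 2 and self-similarity, $\phi$ decays faster than any power. Lemma 2 also shows that $w$ is a Schwartz function. For real $\rho,\chi\in\mathcal O$ put
$$K_{\rho,\chi}(\theta,\eta)=\mathbb E[J(\rho_\theta)\overline{J(\chi_\eta)}].$$

**Proposition 4.**

(i) There is an $\epsilon_0>0$, depending only on $q$ and $H$, such that
$$K_{\rho,\chi}(\theta,\eta)-\kappa\langle\eta\rangle^{2\sigma}\int e^{i(\theta-\eta)x}\rho(x)\chi(x)w(x)\,dx$$
has order $2\sigma-\epsilon_0$.

(ii) If the supports of $\rho$ and $\chi$ are at positive distance, then $K_{\rho,\chi}$ has every negative order.

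*Proof of (ii).* Each $G_{s,t}$ in (13) is a sum of terms containing a factor $\rho^{(j)}(Z_s)\chi^{(j')}(Z_t)$. For any $M$, this factor equals $(Z_t-Z_s)^M\Psi(Z_s,Z_t)$ with $\Psi\in\mathcal O(\mathbb R^2)$. Thus $|t-s|^{-MH}G_{s,t}$ is bounded in $\mathbb D^\infty$. By (4) and (12), the order drops by $M$.

*Proof of (i).* Write $\zeta=\theta-\eta$ and $\tau=t-s$. Below, $\epsilon$ denotes a positive number depending only on $q,H$, which may decrease from line to line.

**Step 1: the leading term.** By (14), all terms (13) have order at most $2\sigma-\epsilon$, except the one with $d=0$ and $n=n'=q$. That term is $\theta^q\eta^qL(\theta,\eta)$, where
$$L=\iint_{[a,b]^2}\mathbb E[G_{s,t}\,e^{i\zeta Z_s}e^{-i\eta(Z_t-Z_s)}]\,ds\,dt,\qquad G_{s,t}=(\nabla_tZ_s\,\nabla_sZ_t)^q\rho(Z_s)\chi(Z_t).$$
The kernel $L$ has order $-1/H$. Replacing $\theta^q\eta^q$ by $\eta^{2q}$ therefore makes an error of order $2\sigma-1$. Note that $G_{s,s}=Y_s^{2q}(\rho\chi)(Z_s)$.

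**Step 2: decoupling a short increment.** Put
$$\Delta_{s,t}=\mathbb E[G_{s,t}e^{i\zeta Z_s}e^{-i\eta(Z_t-Z_s)}]-\mathbb E[G_{s,s}e^{i\zeta Z_s}]\;\mathbb E[e^{-i\eta(Z_t-Z_s)}].$$
We claim that
$$|\Delta_{s,t}|\le C|\tau|^\epsilon(1+|\zeta|+|\eta||\tau|^H).\tag{16}$$
We may assume $0<|\tau|\le\frac14$.

Let $p=p_{q-1}$, so that $\alpha p<1$. By scaling, both $1_{[0,s]}|t-\cdot|^{-\alpha}$ and $1_{[0,t]}|s-\cdot|^{-\alpha}$ lie within $C|\tau|^{1/p-\alpha}$ of $1_{[0,s]}|s-\cdot|^{-\alpha}$ in $L^p$. Hence
$$\|\nabla_tZ_s-Y_s\|_2+\|\nabla_sZ_t-Y_s\|_2\le C|\tau|^\epsilon .$$
It follows that $\|G_{s,t}-G_{s,s}\|_1\le C|\tau|^\epsilon$, and we may replace $G_{s,t}$ by $G_{s,s}$.

Next we localize the noise; a related localization of increments appears in [3]. For a Borel set $A\subset\mathbb R$, let $\mathbb E_A$ denote conditioning on the noise in $A$, and put $C_A(u,v)=\int_Ae_ue_v$. The Wiener–Itô isometry and the inequality $x^m-y^m\le mx^{m-1}(x-y)$ for $0\le y\le x$ give
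$$\|X_m(\varphi)-\mathbb E_{A^c}X_m(\varphi)\|_2^2\le m\,m!\iint|\varphi(u)\varphi(v)|\,|u-v|^{-(m-1)\alpha}C_A(u,v)\,du\,dv.\tag{17}$$

Take $A=[s-|\tau|^{1/2},s+|\tau|^{1/2}]$, and fix $0<\gamma<\min(\beta,\alpha'-\alpha)$. Hölder's inequality and scaling give
$$C_A(u,v)\le|A|^\gamma\|e_ue_v\|_{1/(1-\gamma)}=C|A|^\gamma|u-v|^{-\alpha-\gamma}.$$
By (2) and (17),
$$\|Z_s-\mathbb E_{A^c}Z_s\|_2+\|Y_s-\mathbb E_{A^c}Y_s\|_2\le C|\tau|^\epsilon.\tag{18}$$

For $u,v$ between $s$ and $t$, we have
$$C_{A^c}(u,v)\le C\int_{|\tau|^{1/2}}^\infty y^{-1-\alpha}dy\le C|\tau|^{-\alpha/2}.$$
Using (17) with $A^c$ in place of $A$ gives
$$\|(Z_t-Z_s)-\mathbb E_A(Z_t-Z_s)\|_2\le C|\tau|^{H+\alpha/4}.\tag{19}$$

In both terms of $\Delta_{s,t}$, now replace $(Z_s,Y_s)$ by $\mathbb E_{A^c}(Z_s,Y_s)$, and $Z_t-Z_s$ by $\mathbb E_A(Z_t-Z_s)$. The two terms become equal, by independence. By (18), (19), the mean value theorem and Cauchy–Schwarz, the replacement costs at most the right side of (16). This proves the claim.

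**Step 3: integration in time.** Lemma 2 and self-similarity also give
$$|\Delta_{s,t}|\le C_N(1+|\zeta|+|\eta||\tau|^H)^{-N}.$$
Take the geometric mean of this bound and (16), and apply (12). Then $\iint|\Delta_{s,t}|\,ds\,dt$ has order $-1/H-\epsilon$.

For $|\eta|\ge1$, self-similarity and stationarity of increments give
$$\mathbb Ee^{-i\eta(Z_t-Z_s)}=\phi\big(-\operatorname{sgn}(\eta)|\eta|^{1/H}\tau\big).$$
With $d_s=\min(s-a,b-s)$, the decay of $\phi$ yields
$$\int_a^b\mathbb Ee^{-i\eta(Z_t-Z_s)}dt=|\eta|^{-1/H}\Big(\kappa+O\big((1+|\eta|^{1/H}d_s)^{-2}\big)\Big).$$
Multiply by $\mathbb E[G_{s,s}e^{i\zeta Z_s}]=O(\langle\zeta\rangle^{-N})$ and integrate in $s$. Together with the bound on $\Delta$, this gives
$$L(\theta,\eta)=\kappa|\eta|^{-1/H}\int e^{i\zeta x}\rho\chi w\,dx+O\big(\langle\eta\rangle^{-1/H-\epsilon}\langle\zeta\rangle^{-N}\big).$$
Step 1 now proves (i) for $|\eta|\ge1$. For $|\eta|\le1$, both terms in (i) are $O(\langle\zeta\rangle^{-N})$. ∎

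## 6. Ellipticity

If $\kappa$ vanished, a certain functional of the future of $Z$ would be determined by the past. A Cameron–Martin shift rules this out. The argument is in the spirit of the contrast between rigidity and tolerance for point processes [8].

**Proposition 5.** $\kappa>0$.

*Proof.* Since $\phi(t-s)=\mathbb E[e^{iZ_t}\overline{e^{iZ_s}}]$, the function $\phi$ is positive definite. It is also continuous and rapidly decreasing. Hence $\phi(\tau)=\int e^{i\tau v}S(v)\,dv$, where $S\ge0$ is smooth and integrable, and $\kappa=2\pi S(0)\ge0$.

Suppose that $\kappa=0$. Then $S(v)=O(v^2)$ near $0$, so $\int v^{-2}S(v)\,dv<\infty$. For $g\in L^1(\mathbb R)$,
$$\mathbb E\Big|\int g(s)e^{iZ_s}ds\Big|^2=\int\Big|\int g(s)e^{isv}ds\Big|^2S(v)\,dv .$$
Under this isometry, the variables
$$A_\epsilon^+=\int_0^\infty e^{-\epsilon s}e^{iZ_s}ds,\qquad A_\epsilon^-=\int_{-\infty}^0e^{\epsilon s}e^{iZ_s}ds$$
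correspond to $1/(\epsilon-iv)$ and $1/(\epsilon+iv)$. These converge in $L^2(S\,dv)$ to $i/v$ and $-i/v$. So there are a random variable $A$ and a deterministic sequence $\epsilon_n\downarrow0$ such that
$$A^+_{\epsilon_n}\to A,\qquad A^-_{\epsilon_n}\to-A\qquad\text{a.s.}\tag{20}$$

Fix $0<t_0<t_1$. Choose a smooth $\psi$ that is positive on $(t_0,t_1)$ and zero elsewhere. By (3), shifting the noise by $\lambda h_\psi$ changes $Z_t$ into $Z_t+R_t(\lambda)$, where
$$R_t(\lambda)=\sum_{j=1}^q\binom qj\lambda^jX_{q-j}(\psi^j1_{(-\infty,t]}).$$
By Kolmogorov's criterion, we may take the coefficients continuous in $t$. We have $R_t=0$ for $t\le t_0$, and $R_t=R_{t_1}$ for $t\ge t_1$. For $t>t_0$, the polynomial $R_t$ has degree $q$, with leading coefficient $\int_{-\infty}^t\psi^q>0$.

By the Cameron–Martin theorem, the almost sure property $A^+_{\epsilon_n}+A^-_{\epsilon_n}\to0$ also holds for the shifted path. The shift does not change $A^-_\epsilon$. Splitting the shifted $A^+_\epsilon$ at $t_1$ and using (20), we get, for each $\lambda$, almost surely,
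$$A=\int_0^{t_1}e^{iZ_s+iR_s(\lambda)}ds+e^{iR_{t_1}(\lambda)}\Big(A-\int_0^{t_1}e^{iZ_s}ds\Big).\tag{21}$$
By Fubini's theorem, almost surely (21) holds for almost every $\lambda$.

For every nonconstant real polynomial $R$, we have $\Lambda^{-1}\int_0^\Lambda e^{iR(\lambda)}d\lambda\to0$ as $\Lambda\to\infty$. Averaging (21) over $\lambda\in[0,\Lambda]$ and using dominated convergence gives
$$A=\int_0^{t_0}e^{iZ_s}ds\qquad\text{a.s.}$$
This holds simultaneously for all rational $t_0>0$. The function $t\mapsto\int_0^te^{iZ_s}ds$ is then constant on $(0,\infty)$, although its derivative has modulus one. This is a contradiction. ∎

**Proposition 6.** $w(x)>0$ for every $x\in\mathbb R$.

*Proof.* It suffices to show that $p_{s,Y_s^{2q}}(x)>0$ for all $s>0$ and $x\in\mathbb R$. For $q=1$, $Z_s$ is Gaussian and $Y_s$ is a positive constant. Assume $q\ge2$.

**Step 1: $\mathbb P(Z_s<x)>0$.** Convolution with $\varrho_\epsilon$ is a contraction of $L^2(\mathbb R)$. Its second quantization maps $Z_s$ to the variable $Z_s^\epsilon$ of Section 3. The second quantization of a contraction preserves positivity and constants [9, Chapter 4]. So if $Z_s\ge x$ a.s., then
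$$x\le Z_s^\epsilon=v_\epsilon^q\int_0^s\mathrm{He}_q\big(B(e_u^\epsilon)/v_\epsilon\big)\,du\quad\text{a.s.}$$
Here $\mathrm{He}_q$ is the Hermite polynomial and $v_\epsilon=\|e_u^\epsilon\|_2=C\epsilon^{-\alpha/2}$.

The support in $C[0,s]$ of the centered Gaussian process $u\mapsto B(e_u^\epsilon)$ contains its Cameron–Martin functions. These include $\langle h_\psi,e_u^\epsilon\rangle=(\psi*\varrho_\epsilon)(u)$, and hence all constants on $[0,s]$. Thus $x\le s\,v_\epsilon^q\,\mathrm{He}_q(y)$ for every $y$. Choosing $y$ with $\mathrm{He}_q(y)<0$ and letting $\epsilon\to0$ gives a contradiction.

**Step 2: reduction to two variables.** Choose a nonzero $\psi_1\ge0$ in $C_c^\infty(0,s)$ that has a translate $\psi_2\in C_c^\infty(0,s)$ with disjoint support. Write the projection of the noise on the span of $h_{\psi_1},h_{\psi_2}$ as $N_1h_{\psi_1}+N_2h_{\psi_2}$. Then $N=(N_1,N_2)$ is a nondegenerate Gaussian vector, independent of the remaining noise $B'$.

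Given $B'$, we have $Z_s=P(N)$ and $Y_s=Q(N)$ for real polynomials $P,Q$. Their top homogeneous parts are
$$(n_1^q+n_2^q)\int\psi_1^q\qquad\text{and}\qquad b_1n_1^{q-1}+b_2n_2^{q-1},$$
where
$$b_j=q\int_0^s\psi_j(u)^{q-1}(s-u)^{-\alpha}du .$$
The numbers $b_1,b_2$ are positive. They are distinct because $(s-u)^{-\alpha}$ is strictly increasing in $u$.

A common complex zero of the two forms satisfies $|n_1|=|n_2|$ and $b_1|n_1|^{q-1}=b_2|n_2|^{q-1}$, so it is the origin. Hence $P-x$ and $Q$ have no common nonconstant factor. By Bézout's theorem, their common zeros form a finite set $E$.

**Step 3: the lower bound.** The polynomial $P$ always takes values above $x$. By Step 1, for a set of $B'$ of positive probability it also takes values below $x$. Fix such a $B'$.

Choose a segment that avoids $E$ and joins the open sets $\{P<x\}$ and $\{P>x\}$. Thicken it to a closed rectangle $\mathcal R$ that still avoids $E$, with $P<x$ on one end and $P>x$ on the other.

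By compactness, $|Q|$ is bounded below on $\mathcal R\cap\{|P-x|\le\epsilon\}$, uniformly for small $\epsilon$. Every lengthwise segment of $\mathcal R$ contains a zero of $P-x$, and $P$ is Lipschitz on $\mathcal R$. So this set has area at least a constant times $\epsilon$. The density of $N$ is bounded below on $\mathcal R$, and therefore
$$\liminf_{\epsilon\to0}\frac1{2\epsilon}\,\mathbb E\big[Y_s^{2q}1_{\{|Z_s-x|\le\epsilon\}}\,\big|\,B'\big]>0$$
with positive probability. Fatou's lemma and continuity of the density give $p_{s,Y_s^{2q}}(x)>0$. ∎

## 7. Proof of (C) and of the Corollary

Let $f\in\mathcal S'$ satisfy $J(f)\in L^2(\Omega)$. Write $f=\rho f_0$ with $\rho=(1+x^2)^l$ and $f_0\in W^{-M}$. Then $f\in W^{-M}_{\rm loc}$. We show that
$$f\in W^\nu_{\rm loc}\quad\Longrightarrow\quad f\in W_{\rm loc}^{\min(\sigma,\nu+\epsilon_0)}.\tag{22}$$
Finitely many applications of (22) prove (C).

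Fix a real $\chi\in C_c^\infty$. Choose real $\chi_1,\chi_2\in C_c^\infty$ with $\chi_1=1$ near $\operatorname{supp}\chi$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$. Then $f_1=\chi_2f\in W^\nu$, and
$$f=\chi_1f_1+(1-\chi_1)\rho f_0 .$$

Let $g\in\mathcal S$. By (5), each norm $\|J(\chi_\eta)\|_{n,2}$ grows at most polynomially in $\eta$. So the representation (7) of $J(\chi g)$ converges in every $\mathbb D^{n,2}$. Pairing it with the representations (7) of the two parts of $J(f)$ gives
$$\mathbb E[J(f)\overline{J(\chi g)}]=\iint\hat f_1(\theta)\overline{\hat g(\eta)}\,K_{\chi_1,\chi}\,d\theta\,d\eta+\iint\hat f_0(\theta)\overline{\hat g(\eta)}\,K_{(1-\chi_1)\rho,\chi}\,d\theta\,d\eta .$$

Put $h=(1-\partial_x^2)^\sigma g$, which ranges over all of $\mathcal S$. We estimate the three terms.

- By (15) and the hypothesis, the left side has modulus at most $C\|g\|_{W^\sigma}=C\|h\|_{W^{-\sigma}}$.
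- By Proposition 4(i) and (11), the first integral is $\kappa\langle\chi wf,\bar h\rangle+O(\|h\|_{W^{-\nu-\epsilon_0}})$.
- By Proposition 4(ii) and (11), the second integral is $O(\|h\|_{W^{-\sigma}})$.

Since $\kappa>0$ by Proposition 5,
$$|\langle\chi wf,\bar h\rangle|\le C\big(\|h\|_{W^{-\sigma}}+\|h\|_{W^{-\nu-\epsilon_0}}\big).$$
By duality, $\chi wf\in W^{\min(\sigma,\nu+\epsilon_0)}$. By Proposition 6, the smooth function $w$ is strictly positive, so $\chi f$ lies in the same space. This proves (22) and completes the proof of the Theorem. ∎

*Proof of the Corollary.*

(1) The hypothesis gives $F'\in W^q_{\rm pol}\subset W^\sigma_{\rm pol}$, so (B) applies. For the counterexample, multiply the periodic function $\sum_{n\geq1} n^{-2}2^{-qn}\cos(2^nx)$ by a smooth cutoff equal to one near $[0,2\pi]$. The result lies in $C_c^q$ but in no $W^\nu$ with $\nu>q$. Since $\sigma+1>q$, part (C) shows that $J(F')\notin L^2(\Omega)$.

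(2) Away from $x$, the function $y\mapsto(y-x)^\gamma1_{\{y>x\}}$ is smooth, with derivatives of polynomial growth at infinity. After localization near $x$, the modulus of its Fourier transform is asymptotic to a positive multiple of $|\theta|^{-\gamma-1}$. It therefore belongs to $W^\sigma_{\rm pol}$ if $\gamma+\frac12>\sigma$, and it is not in $W^\sigma_{\rm loc}$ otherwise. Apply (B) and (C).

(3) The formula follows from (A). By part (2) with $\gamma=0$, the integral is in $L^2(\Omega)$ exactly when $q<\frac12+\frac1{2H}$, that is, when $q=1$. ∎

## References

1. B. Arras, *A white noise approach to stochastic integration with respect to the Rosenblatt process*, Potential Anal. 43 (2015); arXiv:1308.1835.
2. B. Arras, *From forward integrals to Wick–Itô integrals: the fractional Brownian motion and the Rosenblatt process cases*, arXiv:1701.00129.
3. A. Ayache, *Lower bound for local oscillations of Hermite processes*, arXiv:1903.04475.
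4. C. Bender, *An Itô formula for generalized functionals of a fractional Brownian motion with arbitrary Hurst parameter*, Stochastic Process. Appl. 104 (2003).
5. A. Carbery and J. Wright, *Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$*, Math. Res. Lett. 8 (2001).
6. P. Čoupek, T. E. Duncan and B. Pasik-Duncan, *A stochastic calculus for Rosenblatt processes*, Stochastic Process. Appl. 150 (2022); arXiv:1908.00296.
7. L. Coutin, D. Nualart and C. A. Tudor, *Tanaka formula for the fractional Brownian motion*, Stochastic Process. Appl. 94 (2001).
8. S. Ghosh and Y. Peres, *Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues*, Duke Math. J. 166 (2017).
9. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
10. L. Loosveldt, Y. Nachit, I. Nourdin and C. A. Tudor, *Absolute continuity of finite-dimensional distributions of Hermite processes via Malliavin calculus*, arXiv:2509.21169.
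11. L. Loosveldt, Y. Nachit, I. Nourdin and C. A. Tudor, *Malliavin smoothness of the Rosenblatt process*, arXiv:2511.10299.
12. E. Moldavskaya, *Malliavin smoothness of Hermite processes of arbitrary order and their Wiener integrals*, arXiv:2609.13320.
13. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
14. C. A. Tudor, *Analysis of the Rosenblatt process*, ESAIM Probab. Stat. 12 (2008); arXiv:math/0606602.
15. S. Watanabe, *Lectures on Stochastic Differential Equations and Malliavin Calculus*, Tata Institute/Springer, 1984.
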